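# Exact Controllability on Projections by Steering Ensembles, with Applications to Stochastic Partial Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glatt-Holtz, Herzog and Mattingly proved that uniform saturation by a dense set of directions implies approximate controllability, together with exact controllability on finite-dimensional projections, at any prescribed time. We give a one-page proof of this theorem in its full generality. The idea is to treat the time at which the final control is switched on as one more parameter. We also give short proofs of their criteria for the existence and positivity of projected densities, and of their control theorems for the reaction-diffusion and Boussinesq equations.

**Contents.** 1. Introduction. 2. Heuristics, Outline of the Argument. 3. Saturation and Exact Controllability. 4. Applications to Stochastic Equations. 5. Examples. Appendix A. A Supplemental Energy Bound.

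## 1. Introduction

The aim of this paper is to give a short proof of the controllability criterion at the center of the work of Glatt-Holtz, Herzog and Mattingly [GHM]. Suppose that a controlled evolution can quickly imitate translations in a dense set of directions, uniformly on compact sets. The criterion says that any state can then be steered, at any prescribed time, arbitrarily close to any other, with a given finite-dimensional projection matched exactly. This is Theorem 3.29 together with Corollary 3.35 in the arXiv version of [GHM], and the concrete control theorems of that paper are deduced from it. We keep its full generality: the phase space is a Fréchet space, and solutions may blow up.

Saturation goes back to Jurdjevic and Kupka [JK] in finite dimensions. Low mode control of fluid equations began with Agrachev and Sarychev [AS1, AS2]. Their work and that of Shirikyan [S1] obtain exact control of projections by a topological argument applied to a continuous family of approximate controls. A concise account, for the Burgers equation, is [S3, Section 3]. That approach works on a fixed time interval, but needs extension and convexification principles for each equation. The scalings of [GHM] avoid these principles, but produce controls whose duration is only known to be small. They have since been used for approximate controllability in [N, BDP], among other works, and uniform saturation is used in finite dimensions in [FH].

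The proof in [GHM] has two layers. The first is pointwise. A Saturation Lemma gives approximate controllability at some time before $t$, and a Conversion Lemma reaches the time $t$ through a schedule of excursions from the target and returns to it. The second layer uses uniform saturation to build a continuous family of corrections near the target, and applies Brouwer's theorem. To verify the hypothesis in examples, one also needs the transitivity of uniform saturation, which is proved by a telescoping estimate.

Our observation is that uniformity by itself solves the timing problem. We choose one family of fast controls which works from every point of a given trajectory, read off its duration, and only then decide when to switch it on. Neither of the two lemmas is needed. We retain Brouwer's theorem and, for dynamics which may blow up, an untimed form of the excursions of [GHM], which serves only to keep one trajectory alive.

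We phrase the argument in terms of *ensembles*, that is, continuous maps from a compact set into the phase space. The term is borrowed from [AS3], although here the control may vary across the ensemble. The property we use is a small-time version of the uniform approximate controllability of [S1, S3]. In this language, transitivity is just the continuity of a composition.

A second goal of [GHM] is to show that projections of the randomly forced solution have an almost everywhere positive density. Following [BL, MP], this is proved there with a uniform inverse function theorem and a change of variables involving Girsanov densities. We use instead the covering lemma from the control theorem and the fact that Lipschitz maps preserve null sets. Under the saturation hypothesis, this lower bound needs no Malliavin matrix. That stable controllability carries information about projected laws is an idea of [AKSS, S2], where smooth maps are used. For absolute continuity we use the classical stratification method [DLS].

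Section 2 outlines the argument. The main theorem is proved in Sections 3.1 and 3.2, which depend on nothing else in the paper. Section 3.3 explains how to generate new directions, and Section 4 treats densities. Section 5 reproves the two concrete control theorems that were new in [GHM]; we do not revisit the Navier–Stokes and Euler equations. The only results quoted from [GHM] are the standard well-posedness statements for these two examples.

## 2. Heuristics, Outline of the Argument

The systems to keep in mind have the form

$$\frac{du}{dt}+Lu+N(u)=f+\sum_{k\in\mathcal Z}\alpha_k(t)\sigma_k ,$$

with $\mathcal Z$ finite and $\alpha$ piecewise constant. Large controls on short intervals imitate translations along the $\sigma_k$. Translating far in such a direction, flowing briefly and translating back imitates a translation in a new direction. If the directions so obtained are dense, we can move quickly from any state to a neighborhood of any other.

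To arrive at $v$ at time exactly $t$, we would like to follow some trajectory $z$ and switch to a fast control $G$ at time $t-|G|$, where $|G|$ is its duration. This looks circular, since $G$ depends on the state from which it starts.

The circle is broken by choosing $G$ for all starting times at once. Let $w$ range over a small ball in the range of the projection $\pi$. We ask for controls $G^{(s,w)}$, continuous in $(s,w)$ and of one common duration, with

$$G^{(s,w)}z(s)\approx v+w\qquad\text{for all } s\in[0,t].$$

Now set $s=t-|G|$. The endpoint is reached at time $t$, and its projection is a continuous perturbation of $w\mapsto\pi v+w$. By Brouwer's theorem this projection covers a ball around $\pi v$.

The covering persists when a small path is added to the forcing. This is the source of the positivity results in Section 4.

## 3. Saturation and Exact Controllability

### 3.1. General notions

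Let $X$ be a Fréchet space with a translation invariant metric $d$. A *parametrized local semigroup* $\Phi$ consists of a nonempty metric space $\mathcal P(\Phi)$ and a map $(t,u,p)\mapsto\Phi^p_tu\in X$, defined for $0\le t<T_{u,p}$, where $T_{u,p}\in(0,\infty]$. We require that its domain be open in $[0,\infty)\times X\times\mathcal P(\Phi)$, that it be continuous there, and that

$$\Phi^p_0u=u,\qquad \Phi^p_{t+s}u=\Phi^p_t\Phi^p_su\quad\text{for } t+s<T_{u,p}.$$

This is [GHM, Definition 3.15]. We fix a nonempty collection $\mathfrak F$ of such objects.

**Definition 3.1.** A *control over* a metric space $K$ is a family of compositions

$$G^p=\Phi^{n,f_n(p)}_{t_n}\cdots\Phi^{1,f_1(p)}_{t_1},\qquad p\in K,$$

where $n\ge1$, $\Phi^j\in\mathfrak F$, the maps $f_j:K\to\mathcal P(\Phi^j)$ are continuous, and the times $t_j>0$ do not depend on $p$. Its *duration* is $|G|=\sum_jt_j$. The *accessibility set* $A(u,t)$ consists of all points $G^pu$ with $|G|=t$.

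The map $(u,p)\mapsto G^pu$ is continuous and has an open domain. Any estimate involving $G^pu$ includes the assertion that this point is defined.

From now on $K$ denotes a compact metric space. An *ensemble* is an element $\gamma$ of $C(K,X)$, a space which we equip with the uniform metric $d_K$. Controls act by $(G\gamma)(p)=G^p\gamma(p)$.

This action is also continuous with an open domain. Indeed, if $G\gamma$ is defined, $\gamma_n\to\gamma$ and $p_n\to p$, then $G^{p_n}\gamma_n(p_n)$ is eventually defined and tends to $G^p\gamma(p)$. Since $K$ is compact, $G\gamma_n$ is therefore eventually defined and tends to $G\gamma$ uniformly.

**Definition 3.2.**

(i) Let $D\subseteq X$ be a subspace. We write $(\rho,D)\in\operatorname{Sat}_u(\mathfrak F)$ if, for all $\tau,\delta>0$ and all compact sets $C\subseteq X$ and $P\subseteq D$, there is a control $G$ over $P$ with

$$|G|\le\tau,\qquad \sup_{u\in C,\ p\in P}d(G^pu,\,u+\tau p)<\delta .$$

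(ii) We say that $\mathfrak F$ *steers ensembles* if, for all $K$, all $\gamma,\gamma'\in C(K,X)$ and all $\delta>0$, there is a control $G$ over $K$ with $|G|\le\delta$ and $d_K(G\gamma,\gamma')<\delta$.

Part (i) is [GHM, Definition 3.17], written out for the ray semigroup $\rho^p_\tau u=u+\tau p$.

### 3.2. Exact controllability on projections

**Theorem 3.3.** *Let $X_1\subseteq X_2\subseteq\cdots$ be subspaces with dense union in $X$, and suppose that $(\rho,X_n)\in\operatorname{Sat}_u(\mathfrak F)$ for every $n$. Let $\pi$ be a continuous linear projection onto a finite-dimensional subspace $Y$. Then for all $u,v\in X$ and $t,\varepsilon>0$ there is a point $v'$ with*

$$v'\in A(u,t),\qquad \pi v'=\pi v,\qquad d(v',v)<\varepsilon. \tag{3.4}$$

*The same conclusion holds if one assumes only that $\mathfrak F$ steers ensembles.*

We use two classical facts. The first is Schauder's finite-dimensional approximation.

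**Lemma 3.5.** *If $D\subseteq X$ is a subspace, then every continuous $\eta:K\to\overline D$ is a uniform limit of finite sums $\sum_ia_ie_i$ with $a_i\in C(K,\mathbb R)$ and $e_i\in D$.*

*Proof.* Let $O$ be a convex open neighborhood of $0$. The open sets $\{p:e-\eta(p)\in O\}$, $e\in D$, cover $K$. Take a finite subcover, given by points $e_i$, and a subordinate partition of unity $(a_i)$. Then $\sum_ia_ie_i-\eta=\sum_ia_i(e_i-\eta)$ takes values in $O$. ∎

Let $B_r$ be the closed ball of radius $r$ about the origin of $\mathbb R^m$.

**Lemma 3.6.** *Let $x\in\mathbb R^m$. If $q:B_{2r}\to\mathbb R^m$ is continuous and $|q(w)-x-w|\le r$ for all $w$, then $q(B_{2r})\supseteq x+B_r$.*

*Proof.* For $y\in B_r$, the map $w\mapsto w+x+y-q(w)$ sends $B_{2r}$ into itself. By Brouwer's theorem it has a fixed point, at which $q(w)=x+y$. ∎

*Proof of Theorem 3.3.*

*Step 1: $\mathfrak F$ steers ensembles.* Let $\gamma,\gamma'$ and $\delta$ be given. Lemma 3.5, with $D=\bigcup_nX_n$, provides an $n$ and a continuous $\eta:K\to X_n$ with $d_K(\gamma+\eta,\gamma')<\delta/2$. Take $G$ from Definition 3.2(i) with $\tau=\delta$, $C=\gamma(K)$, $P=\eta(K)/\delta$ and accuracy $\delta/2$. Then $p\mapsto G^{\eta(p)/\delta}$ is the required control. The spaces $X_n$ are not used again.

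*Step 2: some trajectory from $u$ exists up to time $t$.* Fix one semigroup $\Psi=\Phi^p$, with $\Phi\in\mathfrak F$, and a time $\sigma>0$ such that $\Psi_\sigma$ is defined on a neighborhood $O$ of $u$. By Step 1 with $K$ a point, $O$ can be reached from every state. Starting from $u$, alternately apply $\Psi_\sigma$ and return to $O$. Each round lasts at least $\sigma$, so finitely many rounds exceed the time $t$. Stopping at $t$, we get a continuous curve $z:[0,t]\to X$ with $z(s)\in A(u,s)$ for $0<s\le t$.

*Step 3: the final control.* Identify $Y$ with $\mathbb R^m$. Choose $r>0$ such that $d(w,0)<\varepsilon/2$ on $B_{2r}$. Then choose $0<\delta<\min(t,\varepsilon/2)$ such that $d(y,0)<\delta$ implies $|\pi y|<r$. Apply Step 1 to

$$K=[0,t]\times B_{2r},\qquad\gamma(s,w)=z(s),\qquad\gamma'(s,w)=v+w .$$

With the resulting control $G$, put $s_*=t-|G|\in(0,t)$ and $Q(w)=G^{(s_*,w)}z(s_*)$. Then $Q$ is continuous, and

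$$Q(w)\in A(u,t),\qquad d(Q(w),v+w)<\delta\qquad\text{for all }w\in B_{2r}. \tag{3.7}$$

It follows that $d(Q(w),v)<\varepsilon$ and

$$|\pi Q(w)-\pi v-w|<r\qquad\text{for all }w\in B_{2r}. \tag{3.8}$$

Lemma 3.6 gives a $w$ with $\pi Q(w)=\pi v$, and $v'=Q(w)$ satisfies (3.4). ∎

Theorem 3.3 contains [GHM, Corollary 3.35]. Our proof bypasses the intermediate criterion [GHM, Theorem 3.29]. We include that criterion so that no part of the original result is lost; the reduction below is the one made there.

**Proposition 3.9.** *Fix $\pi$ as above, and suppose the following.*

(i) *The set $A(u,t)$ is dense for all $u\in X$ and $t>0$.*

(ii) *For all $v\in X$ and $\varepsilon,\delta,\tau>0$, there are $\tilde u\in X$ and a control $G$ over $\{w\in Y:d(w,0)\le\varepsilon\}$ with $|G|\le\tau$ and $\sup_wd(G^w\tilde u,v+w)<\delta$.*

*Then (3.4) can be achieved for all $u,v\in X$ and $t,\varepsilon>0$.*

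*Proof.* Take $r,\delta$ as in Step 3, and apply (ii) with $\tau=t/2$. On the compact set $B_{2r}$ the inequality in (ii) survives a small change of $\tilde u$. By (i) we may therefore assume that $\tilde u\in A(u,t-|G|)$. Then $Q(w)=G^w\tilde u$ satisfies (3.7), and we conclude as before. ∎

### 3.3. Generating directions

In examples it is easiest to check directly that $\mathfrak F$ steers ensembles. Let $R_t(\gamma)$ be the closure of $\{G\gamma:|G|\le t\}$ in $C(K,X)$, and write $\gamma\rightsquigarrow\gamma'$ if $\gamma'\in R_t(\gamma)$ for every $t>0$. Define

$$E=\{e\in X:\ \gamma\rightsquigarrow\gamma+ae\ \text{ for all }K,\ \gamma\in C(K,X),\ a\in C(K,\mathbb R)\}.$$

**Lemma 3.10.**

(i) *The relation $\rightsquigarrow$ is transitive.*

(ii) *The set $E$ is a closed subspace, and $\gamma\rightsquigarrow\gamma+\eta$ for every $\eta\in C(K,E)$. In particular, $\mathfrak F$ steers ensembles if $E$ is dense.*

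(iii) *Let $\eta\in C(K,E)$. If there are controls with $|G_\lambda|\to0$ and $G_\lambda(\gamma+\lambda\eta)-\lambda\eta\to\gamma'$ as $\lambda\to\infty$, then $\gamma\rightsquigarrow\gamma'$.*

*Proof.* If $G_n\gamma\to\gamma'$ and $H\gamma'$ is defined, then $HG_n\gamma\to H\gamma'$. Hence

$$\gamma'\in R_s(\gamma)\quad\Longrightarrow\quad R_t(\gamma')\subseteq R_{s+t}(\gamma), \tag{3.11}$$

which gives (i).

For any semigroup $\Psi$ as in Step 2 we have $\Psi_t\gamma\to\gamma$ as $t\to0$, so $0\in E$. The set $E$ is stable under scalar multiples by definition, under sums by (i), and under limits because each $R_t(\gamma)$ is closed. The rest of (ii) follows in the same way from Lemma 3.5.

For (iii), fix $t>0$. By (ii) and (3.11), the ensemble $G_\lambda(\gamma+\lambda\eta)-\lambda\eta$ belongs to the closed set $R_{3t}(\gamma)$ for large $\lambda$. So does its limit. ∎

## 4. Applications to Stochastic Equations

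### 4.1. Cocycle setting

Now let $X$ be a Hilbert space. Let $\Omega_T$ be the space of continuous paths $V:[0,T]\to\mathbb R^{|\mathcal Z|}$ with $V(0)=0$. Let $\mathcal H_T=\Omega_T\cap H^1$ be the Cameron–Martin space, and let $W$ be a Brownian motion.

Let $\phi_t(u,V)$ be a *continuous adapted cocycle*. This means that it is jointly continuous, depends only on $V|_{[0,t]}$, and satisfies

$$\phi_0(u,V)=u,\qquad\phi_{t+s}(u,V)=\phi_t(\phi_s(u,V),\vartheta_sV),\qquad\vartheta_sV=V(s+\cdot)-V(s).$$

The associated control system is $\mathfrak F=\{\Phi\}$, where $\Phi^\alpha_tu=\phi_t(u,s\mapsto s\alpha)$ for $\alpha\in\mathbb R^{|\mathcal Z|}$. A control over $K$ of duration $T$ then has the form $\phi_T(\cdot,h(p))$, where $h$ maps $K$ continuously into a finite-dimensional space of piecewise linear paths.

Some of the results use the following part of [GHM, Assumption 4.29].

**Assumption 4.1.** The cocycle is Fréchet differentiable in $u$, and $D_u\phi_t(u,V)\xi$ is jointly continuous in $(t,u,V,\xi)$. The operators $J_{s,t}=D_u\phi_{t-s}(\phi_s(u,V),\vartheta_sV)$ have injective adjoints, that is, dense ranges. The cocycle is also Fréchet differentiable in $V$ along $\mathcal H_t$, and for some fixed $\sigma_k\in X$,

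$$D_w\phi_t(u,V)H=\sum_{k\in\mathcal Z}\int_0^tJ_{s,t}\sigma_k\,\dot H_k(s)\,ds. \tag{4.2}$$

The Gramian $M_t(u,V)=D_w\phi_t(D_w\phi_t)^*$ is *non-degenerate* if $\langle M_t\xi,\xi\rangle>0$ for all $\xi\ne0$. Equivalently, $D_w\phi_t(u,V)$ has dense range.

Fix $u\in X$, $T>0$ and a continuous linear projection $\pi$ onto $Y\cong\mathbb R^m$, and put $F(V)=\pi\phi_T(u,V)$. We call $\phi$ *exactly controllable on $Y$* if $\pi\phi_s(u',\cdot):\Omega_s\to Y$ is onto for all $u'\in X$ and $s>0$. We also consider the following condition.

**(L)** For every $V\in\Omega_T$ and every finite-dimensional subspace $\Lambda\subseteq\mathcal H_T$, the map $H\mapsto F(V+H)$ is locally Lipschitz on $\Lambda$.

Under Assumption 4.1, formula (4.2) shows that $DF(V)H=\pi D_w\phi_T(u,V)H$ is continuous in $V$. The maps in (L) are then $C^1$, so (L) holds.

### 4.2. Existence and positivity of projected densities

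We say that $F(W)$ *dominates Lebesgue measure* if $\mathbf P(F(W)\in S)>0$ for every Borel set $S\subseteq Y$ of positive measure. When $F(W)$ has a density, this says exactly that the density is positive almost everywhere.

**Theorem 4.3.**

(i) *Suppose that Assumption 4.1 holds, that $\phi$ is exactly controllable on $Y$, and that $M_t(u,V)$ is non-degenerate for some $t\in(0,T)$ and $V\in\Omega_t$. Then $F(W)$ dominates Lebesgue measure.*

(ii) *If $\mathfrak F$ steers ensembles and (L) holds, then $F(W)$ dominates Lebesgue measure.*

(iii) *If Assumption 4.1 holds and $M_T(u,W)$ is almost surely non-degenerate, then $F(W)$ has a density.*

Parts (i) and (iii) give Theorems 4.59 and 4.48 of [GHM]; the latter is adapted from [BH]. Part (ii) makes no assumption on derivatives.

We use two standard properties of Wiener measure. It gives positive mass to every nonempty open set. By the Cameron–Martin theorem, the laws of $W$ and $W+H$ have the same null sets when $H\in\mathcal H_T$.

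**Lemma 4.4.** *Assume (L). Suppose that for every $x\in Y$ there are $r>0$, $V\in\Omega_T$ and a continuous map $h$ from $B_{2r}$ into a finite-dimensional subspace of $\mathcal H_T$ such that*

$$\max_{w\in B_{2r}}|F(V+h(w))-x-w|<r. \tag{4.5}$$

*Then $F(W)$ dominates Lebesgue measure.*

*Proof.* Suppose that $\mathbf P(F(W)\in S)=0$, and fix $x$. By compactness, (4.5) is stable under uniformly small changes of $V$ and $h$. We may thus assume that $h$ is a polynomial and that (4.5) holds for all $V$ in a nonempty open set $O$.

For each $w$, the Cameron–Martin theorem gives $\mathbf P(F(W+h(w))\in S)=0$. By Fubini's theorem, the set

$$\mathcal N_V=\{w\in B_{2r}:F(V+h(w))\in S\}$$

is Lebesgue null for almost every $V$, and hence for some $V\in O$. For this $V$, the map $q(w)=F(V+h(w))$ is Lipschitz, so $q(\mathcal N_V)$ is null. By Lemma 3.6, $q(\mathcal N_V)$ contains $S\cap(x+B_r)$. Thus $S$ is null in a neighborhood of every point, and so it is null. ∎

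*Proof of Theorem 4.3.* (i) Given $x\in Y$, use exact controllability to extend $V$ to a path $V_x\in\Omega_T$ with $F(V_x)=x$. If $H\in\mathcal H_t$ is extended as a constant on $[t,T]$, the cocycle property and the chain rule give

$$D_w\phi_T(u,V_x)H=J_{t,T}\,D_w\phi_t(u,V)H.$$

Both factors have dense range. Hence the range of $DF(V_x)$ is dense in $Y$, and so equals $Y$. If $h:Y\to\mathcal H_T$ is a linear right inverse, then $F(V_x+h(w))=x+w+o(|w|)$. This gives (4.5) for small $r$, and Lemma 4.4 applies.

(ii) Carry out Steps 2 and 3 in the proof of Theorem 3.3 with $t=T$ and $v=x$. Then $Q(w)=\phi_T(u,h(w))$, where $h$ is as in Section 4.1. Inequality (3.8) is (4.5) with $V=0$, and Lemma 4.4 applies again.

(iii) Let $S\subseteq Y$ be a Borel null set. For a linear map $h:Y\to\mathcal H_T$, consider the Borel set

$$\Sigma_h=\{V:\ F(V)\in S,\ \det(DF(V)h)\ne0\}.$$

Fix $V$. By the inverse function theorem, $w\mapsto F(V+h(w))$ is a $C^1$ diffeomorphism near each of its regular points. Therefore $\{w:V+h(w)\in\Sigma_h\}$ is null. By Fubini's theorem, $\mathbf P(W+h(w)\in\Sigma_h)=0$ for some $w$, and hence $\mathbf P(W\in\Sigma_h)=0$.

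Almost surely $DF(W)$ is onto. In that case $\det(DF(W)h)\neq0$ for some $h$ in a fixed countable dense set of linear maps. Summing over this set gives $\mathbf P(F(W)\in S)=0$. ∎

## 5. Examples

The scalings in this section are those of [GHM]. We justify each of them by inserting an explicit approximate solution into a single energy estimate. Below, $P_n$ denotes truncation to frequencies of size at most $n$. For every ensemble $\gamma$ we have $P_n\gamma\to\gamma$ uniformly, since $\gamma(K)$ is compact.

### 5.1. Reaction-diffusion equation

Consider, in $X=L^2(0,\pi)$ with Dirichlet boundary conditions,

$$\partial_tu=\kappa\partial_{xx}u+f(u)+\sum_{k\in\mathcal Z}\sin(kx)\,\dot V_k. \tag{5.1}$$

Here $\kappa>0$, and $f$ is a polynomial of odd degree $M\ge3$ with leading coefficient $\beta<0$. Weak solutions define a continuous adapted cocycle [GHM, Section 5.1]. Let $X_0=\operatorname{span}\{\sin(kx):k\in\mathcal Z\}$, and let $X_{j+1}$ be spanned by $X_j$ and all products of $M$ elements of $X_j$.

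**Theorem 5.2.** *If $\bigcup_jX_j$ is dense, then the conclusion of Theorem 3.3 holds for (5.1). Moreover, $\pi\phi_T(u,W)$ dominates Lebesgue measure for all $u$, $T$ and $\pi$.*

The second assertion is not addressed in [GHM], whose route would require an analysis of the Malliavin matrix in $L^2$.

*Proof.* Put $c=\max(0,\sup f')<\infty$. Let $u$ solve (5.1), and let $z$ solve it with an additional force $R\in L^1(0,\tau;L^2)$. Pairing the equation for $u-z$ with $u-z$ gives

$$\|u(\tau)-z(\tau)\|\le e^{c\tau}\Big(\|u(0)-z(0)\|+\int_0^\tau\|R\|\,dt\Big). \tag{5.3}$$

Taking $R=\sum_k\sin(kx)\dot H_k$ proves (L).

Let $\mathcal T$ be the space of sine polynomials. Fix $e\in E\cap\mathcal T$, $e_0\in X_0$, an ensemble $\gamma$ and $a\in C(K,\mathbb R)$. Since $M$ is odd, $\eta=(a/\beta)^{1/M}e$ belongs to $C(K,E)$. Let $G_\lambda$ apply the force $\lambda^Mae_0$ for the time $\tau=\lambda^{-M}$. We compare the solution starting from $\gamma+\lambda\eta$ with

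$$z(t)=P_n\gamma+\lambda\eta+\lambda^Mt\,a(e_0+e^M).$$

The additional force is $R=\beta(\lambda\eta)^M-f(z)-\kappa\partial_{xx}z$. For fixed $n$ it is $O(\lambda^{M-1})$, uniformly on $[0,\tau]\times K$. Hence (5.3) gives

$$\limsup_{\lambda\to\infty}\ d_K\big(G_\lambda(\gamma+\lambda\eta)-\lambda\eta,\ \gamma+a(e_0+e^M)\big)\le2\,d_K(\gamma,P_n\gamma).$$

Letting $n\to\infty$ and using Lemma 3.10(iii), we find that $e_0+e^M\in E$.

Thus $E\cap\mathcal T$ contains $X_0$ and is stable under $M$-th powers. By polarization it is stable under $M$-fold products, so it contains every $X_j$. Now apply Lemma 3.10(ii), Theorem 3.3 and Theorem 4.3(ii). ∎

### 5.2. Boussinesq equations

**Mathematical formulation.** On $\mathbb T^2$, let $b(\xi,\theta)=(\nabla^\perp\Delta^{-1}\xi)\cdot\nabla\theta$, where $\nabla^\perp=(-\partial_2,\partial_1)$. The vorticity $\xi$ and the temperature $\theta$ satisfy

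$$\partial_t\xi+b(\xi,\xi)-\nu\Delta\xi=g\partial_1\theta,\qquad\partial_t\theta+b(\xi,\theta)-\kappa\Delta\theta=h^0+h, \tag{5.4}$$

with $\nu,\kappa,g>0$. Fix an integer $\ell\ge0$, and let $H^\ell$ be the Sobolev space of mean-zero functions, with norm $\|\cdot\|_\ell$. The force $h^0\in H^\ell$ is given, and the control $h$ takes values in

$$X_0=\operatorname{span}\{\cos(k\cdot x),\ \sin(k\cdot x):k\in\mathcal Z\}.$$

Solutions are continuous in $H^\ell$ and locally square integrable in $H^{\ell+1}$. They define a parametrized global semigroup $\Phi^h_t$ on $X=H^\ell\times H^\ell$ [GHM, Section 5.3].

For $U=(\xi,\theta)$ we abbreviate (5.4) as $\partial_tU+LU+N(U,U)=(0,h^0+h)$, where

$$LU=(-\nu\Delta\xi-g\partial_1\theta,\,-\kappa\Delta\theta),\qquad N(U,U')=(b(\xi,\xi'),\,b(\xi,\theta')).$$

**Theorem 5.5.** *If $\mathcal Z\supseteq\{(1,0),(0,1)\}$, then the conclusion of Theorem 3.3 holds for (5.4), for every $\ell\ge0$.*

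We first state the scaling limits, then deduce the theorem, and finally prove the limits. For a mean-zero trigonometric polynomial $\psi$, put

$$\Gamma^\psi(\xi,\theta)=\Big(\xi+g\partial_1\psi,\ \ \theta+\kappa\Delta\psi-b(\xi,\psi)-\tfrac g2\,b(\partial_1\psi,\psi)\Big).$$

**Lemma 5.6.** *Let $\gamma$ be an ensemble, and let $\psi$ map $K$ continuously into a finite-dimensional space of mean-zero trigonometric polynomials. As $\lambda\to\infty$, uniformly on $K$:*

(a) $\Phi^{\lambda\psi}_{1/\lambda}\gamma\to\gamma+(0,\psi)$, *provided that $\psi$ takes values in $X_0$;*

(b) $\Phi^0_{1/\lambda}\big(\gamma+\lambda(0,\psi)\big)-\lambda(0,\psi)\to\Gamma^\psi\gamma$;

(c) $\Phi^0_{1/\lambda^2}\big(\gamma+\lambda(\psi,0)\big)-\lambda(\psi,0)\to\gamma-(b(\psi,\psi),0)$.

*Proof of Theorem 5.5.* By Lemma 3.10(ii) and Theorem 3.3, it suffices to show that $E$ contains all Fourier modes. The brackets used below come from [FGRT].

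*Temperature modes.* Let $\mathcal T$ be the space of mean-zero trigonometric polynomials $\psi$ with $(0,\psi)\in E$. By (a), $X_0\subseteq\mathcal T$. For $\varphi,\psi\in\mathcal T$ and $a\in C(K,\mathbb R)$, direct substitution gives

$$\Gamma^{-a\varphi-\psi}\,\Gamma^\psi\,\Gamma^{a\varphi}\gamma=\gamma+\tfrac g2\,a\,(0,c(\varphi,\psi)),\qquad c(\varphi,\psi)=b(\partial_1\psi,\varphi)-b(\partial_1\varphi,\psi).$$

By (b) and Lemma 3.10, $\mathcal T$ is stable under the bilinear map $c$. So is its complexification $\mathcal T_{\mathbb C}$. With $e_j=e^{ij\cdot x}$ and $j\wedge k=j_1k_2-j_2k_1$, we have

$$b(e_j,e_k)=\frac{j\wedge k}{|j|^2}\,e_{j+k},\qquad c(e_j,e_k)=-i\,(j\wedge k)\Big(\frac{j_1}{|j|^2}+\frac{k_1}{|k|^2}\Big)e_{j+k}.$$

The set $\mathcal S=\{j:e_j\in\mathcal T_{\mathbb C}\}$ is symmetric, and contains $j+k$ whenever $j,k\in\mathcal S$ are not parallel and $j_1,k_1\ge0$. Starting from $(1,0)$, adding $(0,\pm1)$ fills a column, and adding $(1,0)$ to $(j_1,1)$ enters the next column. Thus $\mathcal S$ contains all $j$ with $j_1\ne0$. For $n\ne0$, the coefficient of $c$ is also nonzero at

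$$j=(1,n),\qquad k=(-1,0), \tag{5.7}$$

so $(0,n)\in\mathcal S$. Since $E$ is closed, $\{0\}\times H^\ell\subseteq E$.

*Vorticity modes.* We now have $\gamma\rightsquigarrow\Gamma^{a\psi}\gamma$ for every mean-zero trigonometric polynomial $\psi$. The ensembles $\Gamma^{a\psi}\gamma$ and $\gamma+a(g\partial_1\psi,0)$ differ by a continuous map into $\{0\}\times H^\ell$. By Lemma 3.10(i) and (ii), $(\partial_1\psi,0)\in E$. This gives all vorticity modes with $j_1\ne0$.

Finally, take $j,k$ as in (5.7). Let $\psi'$ be the sine or cosine of $j\cdot x$, and let $\psi''$ be the sine or cosine of $k\cdot x$. Since $b(\psi',\psi')=b(\psi'',\psi'')=0$, part (c) with $\psi=\psi'-a\psi''$ and Lemma 3.10(iii) show that

$$\big(b(\psi',\psi'')+b(\psi'',\psi'),\,0\big)\in E.$$

The complex span of the first components contains

$$b(e_j,e_k)+b(e_k,e_j)=(j\wedge k)\big(|j|^{-2}-|k|^{-2}\big)e_{(0,n)}\ne0.$$

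This supplies the remaining modes. ∎

*Proof of Lemma 5.6.* In the three cases, make the following choices.

| case | $\eta$ | $\tau$ | $h$ | equation for $w$ |
|---|---|---|---|---|
| (a) | $0$ | $\lambda^{-1}$ | $\lambda\psi$ | $w'=(0,\psi)$ |
| (b) | $(0,\psi)$ | $\lambda^{-1}$ | $0$ | $w'=-L\eta-N(w,\eta)$ |
| (c) | $(\psi,0)$ | $\lambda^{-2}$ | $0$ | $w'=-N(\eta,\eta)$ |

Solve for $w$ on $[0,1]$ with $w(0)=P_n\gamma$. In case (b), one integrates first the vorticity and then the temperature. In each case $w(1)$ is the asserted limit with $P_n\gamma$ in place of $\gamma$. For fixed $n$, $w$ is a trigonometric polynomial with bounded degree and coefficients on $[0,1]\times K$.

Put $Z(t)=\lambda\eta+w(t/\tau)$. Then

$$LZ+N(Z,Z)=\lambda^2N(\eta,\eta)+\lambda\big(L\eta+N(w,\eta)+N(\eta,w)\big)+O(1),$$

and $N(\eta,\cdot)=0$ in case (b). So $Z$ solves (5.4) with an additional force $R$ which is $O(1)$ in cases (a) and (b), and $O(\lambda)$ in case (c). For fixed $n$, uniformly on $K$,

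$$\int_0^\tau\|R\|_\ell\,dt=O(\lambda^{-1}),\qquad\int_0^\tau(1+\|Z\|_{\ell+3})\,dt\le\|\eta\|_{\ell+3}+O(\lambda^{-1}).$$

Let $U$ be the solution starting from $\gamma+\lambda\eta$. For all large $n$, Lemma A.1 yields

$$\limsup_{\lambda\to\infty}\ d_K\big(U(\tau)-\lambda\eta,\,w(1)\big)\le C'\,d_K(\gamma,P_n\gamma),$$

with $C'$ independent of $n$. As $n\to\infty$, the right side tends to zero and $w(1)$ tends uniformly to the asserted limit. ∎

## Appendix A. A Supplemental Energy Bound

**Lemma A.1.** *Let $U$ solve (5.4), and let $Z$ be a smooth mean-zero solution of (5.4) with an additional force $R\in L^1(0,\tau;X)$. There is a constant $C=C(\ell,\nu,\kappa,g)$ such that*

$$\|U(\tau)-Z(\tau)\|_\ell\le\Big(\|U(0)-Z(0)\|_\ell+\int_0^\tau\|R\|_\ell\,dt\Big)\exp\Big(C\int_0^\tau(1+\|Z\|_{\ell+3})\,dt\Big),$$

*provided that the right side is less than $1$.*

*Proof.* The difference $D=U-Z$ satisfies

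$$\partial_tD+LD=-N(Z,D)-N(D,Z)-N(D,D)-R.$$

We pair this equation with $D$ in $H^\ell$. By Young's inequality,

$$\langle LD,D\rangle_\ell\ge c\|D\|_{\ell+1}^2-C\|D\|_\ell^2$$

for some $c>0$. In $\langle N(Z,D),D\rangle_\ell$, the terms with $\ell+1$ derivatives on $D$ vanish because the velocity is divergence free. Since $H^{\ell+3}\subseteq C^{\ell+1}$, it follows that

$$|\langle N(Z,D)+N(D,Z),D\rangle_\ell|\le C\|Z\|_{\ell+3}\|D\|_\ell^2.$$

The term $\langle N(D,D),D\rangle_\ell$ vanishes if $\ell=0$. If $\ell\ge1$, then $H^{\ell+1}$ acts boundedly on $H^\ell$ by multiplication, and $\nabla^\perp\Delta^{-1}$ gains one derivative. Hence

$$|\langle N(D,D),D\rangle_\ell|\le C\|D\|_\ell^2\|D\|_{\ell+1}\le c\|D\|_{\ell+1}^2+C\|D\|_\ell^4.$$

As long as $\|D\|_\ell\le1$, we therefore have

$$\frac12\frac d{dt}\|D\|_\ell^2\le C(1+\|Z\|_{\ell+3})\|D\|_\ell^2+\|R\|_\ell\|D\|_\ell.$$

Grönwall's inequality gives the stated bound up to the first time at which $\|D\|_\ell=1$. Since the bound is less than $1$, there is no such time in $[0,\tau]$. ∎
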